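\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lf}{\mathit{left}}
\newcommand{\rt}{\mathit{right}}
\newcommand{\near}{\mathit{near}}
\newcommand{\pa}{\mathsf{a}}
\newcommand{\pb}{\mathsf{b}}

\title{Epistemic Updates and the Undecidability of\\ Admissibility in Multi-Agent S5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that admissibility of inference rules is undecidable in the epistemic logic S5$_n$, for every $n\geq 2$, and in the Brouwerian logic KTB. The proof uses the algebraic form of product update due to Kurz and Palmigiano. Evaluating a unifier in a suitable update of an algebra deforms it into a constant assignment, and we design rules for which this deformation contracts a given loop in a finite simplicial complex. A second construction shows that unification with parameters is undecidable in every normal logic contained in KTB or in S5$_n$. Altogether, admissibility is $\Pi^0_1$-complete in KD, KT, KB, KDB and KTB, and in every fusion of two or more serial logics of the modal cube, including KD45$_n$ and S4$_n$. None of these logics has a recursively enumerable basis of admissible rules.
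\end{abstract}

\section{Introduction}

Admissibility is one of the central decision problems of nonclassical logic. A rule $\phi/\psi$ is admissible if every substitution which turns $\phi$ into a theorem does the same for $\psi$. For transitive modal logics there is a mature theory: Rybakov proved decidability for K4, S4, S5 and many others \cite{Ryb}, and the theory was developed further by Ghilardi \cite{Ghi} and Je\v{r}\'abek \cite{Jer}. On the negative side, Chagrov constructed a decidable logic with undecidable admissibility \cite{Cha}. Wolter and Zakharyaschev proved undecidability for K with the universal modality, and drew attention to the open cases of K and of multi-modal logics \cite{WZ}. Very recently, Pawlowski showed that unification, and hence admissibility, is undecidable in K \cite{Paw}.

The present paper is concerned with the standard logic of knowledge for several agents, S5$_n$, and with the logic KTB of reflexive and symmetric frames. Unification in these logics has been studied in \cite{BG17,BG20}. To our knowledge, the decidability of admissibility, and that of unification with parameters, have remained open for both.

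Two features separate these logics from K. First, every variable-free formula is equivalent to $\top$ or $\bot$. Unifiability without parameters is therefore decidable, and there are no constants with which to name parts of a model. Second, the relations are symmetric. One cannot build a new structure on top of a given countermodel, because the old worlds would see it and change their truth values.

We overcome both obstacles by means of epistemic updates, and obtain the following results.
\begin{enumerate}
\item Admissibility is $\Pi^0_1$-complete in S5$_n$ for $n\geq 2$, and in KB, KDB and KTB. This holds without parameters and for one fixed premise (Theorem~\ref{th:sym}).
\item Unification with parameters is undecidable in every normal logic contained in KTB, or in S5$_n$ for some $n\geq 2$ (Theorem~\ref{th:par}).
\item Admissibility is $\Pi^0_1$-complete in KD and KT, and in every fusion of logics of the modal cube with a non-symmetric factor and at least two factors (Theorem~\ref{th:nonsym}).
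\end{enumerate}
With \cite{Paw}, this settles all six logics of the cube which contain neither axiom 4 nor axiom 5. Our proofs do not use \cite{Paw}.

\bigskip
Let us describe the method informally. Kurz and Palmigiano \cite{KP}, extending \cite{MPS}, observed that the product update of \cite{BMS} acts on algebras in two steps,
\[
\bbA\twoheadleftarrow \prod_\alpha\bbA\twoheadrightarrow \bbA^\alpha .
\]
The middle algebra is a finite power of $\bbA$ whose diamonds mix the coordinates according to the action structure $\alpha$, and the last algebra is a quotient of it. They used this to interpret dynamic formulas. We apply it to unifiers.

A unifier of $\phi$ solves the equation $\phi=\top$ in every algebra of the logic, and so in $\prod_\alpha\bbA$. Take for $\alpha$ a long path, and give the proposition letters their intended values at one end and the value $\bot$ at the other. The coordinates of the solution then form a sequence of assignments in $\bbA$, leading from the given one to a constant one. A modal formula cannot directly tell a move along this path from a move in the original model. However, if a triangle is attached to each edge of the path, certain labels are forced to stay fixed along it. The remaining labels then describe a homotopy with fixed endpoints, and the word problem for groups reduces to non-admissibility. The quotient step is used for the third result, where it relativizes unifiers.

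Some ingredients have precedents elsewhere. Contractibility of loops is the source of undecidability for distributed tasks \cite{GK,HR}, and product update has been related to the topology of such tasks in \cite{GLR}. Vertices frozen by their neighbours are familiar from graph recolouring \cite{Wro}. Unifiers which look for a failure of an intended structure occur in \cite{WZ}, and updates which change the valuation in \cite{BEK}.

The paper is organized as follows. Section 2 fixes the logics and recalls what we need about loops. Section 3 shows how updates deform unifiers. Section 4 treats the symmetric logics, and Section 5 treats parameters and the non-symmetric logics. Section 6 works through a small example, and Section 7 concludes. Some verifications are deferred to Section 8, the appendix.

\section{Preliminaries}

\subsection{Logics, rules and unifiers}

Formulas have diamonds $\Diamond_1,\dots,\Diamond_n$, interpreted by relations $R_1,\dots,R_n$. A \emph{step} is a move along some $R_i$. The \emph{modal cube} consists of the fifteen logics obtained from K by adding some of the axioms D, T, B, 4 and 5. Such a logic is \emph{serial} if it contains D, and \emph{symmetric} if it contains B. The \emph{fusion} of $n$ logics imposes the $i$-th of them on $\Diamond_i$, and $L_n$ is the fusion of $n$ copies of $L$.

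Every fusion $L$ of logics of the cube is decidable \cite{KW}. It is also complete for its \emph{$L$-frames}, in which each $R_i$ satisfies the usual conditions for the $i$-th factor. We consider two families of logics:
\begin{itemize}
\item $\mathcal S$ consists of KB, KDB, KTB, and the fusions of $n\geq 2$ logics among KDB, KTB and S5;
\item $\mathcal N$ consists of K, KD, KT, and the fusions of $n\geq 2$ logics of the cube with at least one non-symmetric factor.
\end{itemize}
Every fusion of two or more serial logics of the cube belongs to one of them.

A substitution $\sigma$ is an \emph{$L$-unifier} of $\phi$ if $\sigma\phi\in L$. The rule $\phi/\psi$ is \emph{admissible} in $L$ if every $L$-unifier of $\phi$ is one of $\psi$. If $L$ is decidable, admissibility is a $\Pi^0_1$ property. In \emph{unification with parameters}, some proposition letters are required to be fixed by $\sigma$. Our rules contain no parameters.

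Throughout, an unindexed diamond is an abbreviation:
\[
\Diamond:=\Diamond_1\Diamond_1\quad\text{if } n=1,\qquad\qquad \Diamond:=\Diamond_1\Diamond_2\Diamond_2\Diamond_1\quad\text{if } n\geq 2 .
\]
Its dual is $\Box$, and $\rho$ denotes the corresponding composite relation in any frame. If all the $R_i$ are symmetric, then so is $\rho$. If they are also serial, then $\rho$ is reflexive. The \emph{$\rho$-distance} from a world to a set is the least number of moves along $\rho$ needed to reach that set. For every formula $\beta$ and number $N$, there is a formula saying that the $\rho$-distance to $\beta$ is at most $N$, and likewise for the distance in steps.

\subsection{Loops and contractions}

Let $H$ be a finite undirected graph with a base vertex $o$. Write $\eta\sim\eta'$ if the vertices $\eta$ and $\eta'$ are equal or adjacent. A \emph{loop} of length $k\geq 2$ is a map $\gamma:\{0,\dots,k\}\to H$ with $\gamma(0)=\gamma(k)=o$ and $\gamma(i)\sim\gamma(i+1)$ for all $i<k$. To \emph{pad} a loop is to append copies of $o$ to it.

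Homotopy refers to the simplicial complex of the cliques of $H$, with the base point fixed. Repeating vertices does not change the homotopy class of a loop. Two loops $f,f'$ of the same length are \emph{contiguous} if $f(i)\sim f'(j)$ whenever $|i-j|\leq 1$.

\begin{lemma}\label{lem:loops}
Contiguous loops are homotopic. If $\gamma$ is null-homotopic, then for every sufficiently large $\ell$ there are loops $f_0,\dots,f_T$ of length $\ell$ such that $f_0$ is constant, $f_T$ is a padding of $\gamma$, and consecutive loops are contiguous.
\end{lemma}

This is standard, and a proof is given in Section~\ref{app:loops}. We call $f_0,\dots,f_T$ a \emph{contraction} of $\gamma$.

\begin{fact}\label{fct:NB}
There is a finite graph $H$ whose set of null-homotopic loops is $\Sigma^0_1$-complete.
\end{fact}
\begin{proof}
By the Novikov--Boone construction, some finitely presented group has a $\Sigma^0_1$-complete word problem \cite[Chapter 12]{Rot}. Triangulate its presentation complex and take the barycentric subdivision. The result is the clique complex of its own $1$-skeleton $H$, and words translate computably into loops.
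\end{proof}

\subsection{Frames associated with graphs}

Let $Q$ be a finite graph without isolated vertices. We define a frame $\F(Q)$, each world of which lies \emph{over} a vertex of $Q$.

If $n=1$, the worlds are the vertices, and $R_1$ is adjacency together with the identity.

If $n\geq 2$, the worlds over $v$ are the pairs $(v,e)$ for the edges $e$ containing $v$, and four \emph{spare} worlds $(v,0),\dots,(v,3)$. The classes of $R_1$ are the sets of worlds over one vertex. The classes of $R_2$ are the sets $\{(v,e),(v',e)\}$ for edges $e=\{v,v'\}$, and the singletons of spare worlds. The other relations are the identity. The frame $\F^-(Q)$ is obtained by removing the $R_2$-loops at the spare worlds.

Put $\lambda=2$ if $n=1$, and $\lambda=1$ otherwise. The following is immediate from the definitions.

\begin{fact}\label{fct:FQ}
The frame $\F(Q)$ is a KTB-frame if $n=1$, and an S5$_n$-frame if $n\geq 2$. In both $\F(Q)$ and $\F^-(Q)$, a step moves the underlying vertex along at most one edge, and two worlds are $\rho$-related iff their vertices are at distance at most $\lambda$.
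\end{fact}

\section{Deforming unifiers by updates}

\subsection{The two steps of an update}

We recall the construction of \cite[Section 3]{KP}. Let $\bbA$ be a Boolean algebra with operators $\Diamond_i$. Let $\alpha=(K,\alpha_1,\dots,\alpha_n)$ be a finite frame, whose points are called \emph{events}. The algebra $\prod_\alpha\bbA$ is the Boolean power $\bbA^K$ with the operators
\begin{equation}\label{eq:power}
(\Diamond_i f)(\kappa)=\bigvee\{\Diamond_i f(\kappa')\mid \kappa\,\alpha_i\,\kappa'\}.
\end{equation}
If $\bbA$ is the complex algebra of a frame $\F$, then $\prod_\alpha\bbA$ is the complex algebra of the frame $\F\times\alpha$ with relations $R_i\times\alpha_i$. Here a pair $(w,\kappa)$ belongs to $f$ iff $w\in f(\kappa)$.

For an element $u$ of an algebra $\bbB$, the quotient $\bbB^u$ identifies $b$ and $b'$ when $b\wedge u=b'\wedge u$, and has the operators $\Diamond_i[b]=[\Diamond_i(b\wedge u)]$. On complex algebras this is restriction to the subframe $u$. An update is a power followed by such a quotient. We use the first step now, and the second in Section~\ref{ssec:nonsym}.

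\begin{fact}\label{fct:power}
Suppose that every $\alpha_i$ is reflexive.
\begin{enumerate}
\item The constant maps form a subalgebra of $\prod_\alpha\bbA$ isomorphic to $\bbA$.
\item The $\kappa$-th coordinate of the value of a formula of modal depth at most $d$ depends only on the coordinates of the assignment at events within $d$ steps of $\kappa$.
\item $(\Diamond f)(\kappa)=\bigvee\{\Diamond f(\kappa')\mid \kappa\,\rho\,\kappa'\}$.
\end{enumerate}
\end{fact}
\begin{proof}
Item 1 holds because the join in (\ref{eq:power}) is nonempty. Item 2 follows from (\ref{eq:power}) by induction on formulas. Item 3 follows by iterating (\ref{eq:power}), since diamonds preserve finite joins.
\end{proof}

\subsection{Clocks}

\begin{definition}
Let $Q_D$ be the path $e_0,\dots,e_D$ together with, for each $t<D$, a vertex $u_t$ adjacent to exactly $e_t$ and $e_{t+1}$. The \emph{clock} of length $D$ is the action structure $\F(Q_D)$. We choose one event over each vertex and give it the name of that vertex.
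\end{definition}

The events $e_t$, $u_t$ and $e_{t+1}$ are pairwise $\rho$-related. Moreover, every vertex within distance $\lambda$ of $u_t$ is within distance $\lambda$ of both $e_t$ and $e_{t+1}$. By Facts~\ref{fct:FQ} and~\ref{fct:power}, it follows that
\begin{equation}\label{eq:dom}
(\Diamond f)(u_t)\leq(\Diamond f)(e_t)\wedge(\Diamond f)(e_{t+1})\qquad\text{for all } f\in\textstyle\prod_\alpha\bbA .
\end{equation}

\begin{proposition}\label{prop:deform}
Let $L\in\mathcal S$, let $\bbA$ be the complex algebra of a serial $L$-frame, and let $V$ be an assignment in $\bbA$. For every $L$-unifier $\sigma$ of a formula $\phi$ there are a clock $\alpha$, of some length $D$, and an assignment $W$ in $\prod_\alpha\bbA$ such that:
\begin{enumerate}
\item $\phi$ has the value $\top$ under $W$;
\item $W(p)(e_0)$ is the value of $\sigma p$ under $V$, for every variable $p$ of $\phi$;
\item $W(p)(e_D)\in\{\bot,\top\}$, for every variable $p$ of $\phi$.
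\end{enumerate}
\end{proposition}
\begin{proof}
Let $d\geq 1$ bound the modal depths of the formulas $\sigma p$, and put $D=2d+1$. Call an event \emph{early} if its vertex is within distance $d$ of $e_0$. Define an assignment $V'$ in $\prod_\alpha\bbA$ by $V'(q)(\kappa)=V(q)$ if $\kappa$ is early, and $V'(q)(\kappa)=\bot$ otherwise. Let $W(p)$ be the value of $\sigma p$ under $V'$.

Seriality, reflexivity, symmetry and transitivity are preserved by products of frames. Hence $\prod_\alpha\bbA$ validates $L$, which gives item 1. All events within $d$ steps of $e_0$ are early, so Fact~\ref{fct:power} gives item 2. No event within $d$ steps of $e_D$ is early. By the same fact, $W(p)(e_D)$ is the value in $\bbA$ of a variable-free formula. This value is $\bot$ or $\top$ by seriality.
\end{proof}

\section{Admissibility in symmetric logics}

\subsection{The rule}

Fix a graph $H$ with base vertex $o$. We use the variables $h_\eta$ for $\eta\in H$, the variables $s_i$ for $i\in\mathbb Z_4$, and three further variables $m$, $\lf$ and $\rt$. A world satisfying $h_\eta$ has \emph{value} $\eta$, a world satisfying $s_i$ has \emph{position} $i$, and a world satisfying $m$ is \emph{marked}. Put
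\[
\mathit{good}:=\bigvee_{i}\,(s_i\wedge\Diamond s_{i-1}\wedge\Diamond s_{i+1}).
\]
The premise $\phi_H$ is the conjunction of the following formulas, for all $\eta$ and $i$:
\begin{center}
\begin{tabular}{ll}
(P1) & exactly one $h_\eta$ holds, and at most one $s_i$ holds\\
(P2) & $h_\eta\to\Box\bigvee\{h_{\eta'}\mid\eta'\sim\eta\}$\\
(P3) & $s_i\to\Box\neg s_{i+2}$\\
(P4) & $s_i\wedge m\to\Box(s_i\to m)$\\
(P5) & $m\vee\lf\vee\rt\to h_o$\\
(P6) & $s_i\wedge\rt\to\Box(s_{i+1}\to\rt\vee m)$ \quad and \quad $s_i\wedge\lf\to\Box(s_{i-1}\to\lf\vee m)$\\
(P7) & $(\lf\wedge\rt)\vee\Box\mathit{good}$
\end{tabular}
\end{center}
Consider a $\rho$-path along which the position increases by one at each move, and whose marked worlds are its two ends. Its values form a loop. By (P5) and (P6), $\rt$ forces this loop to be constant from the current world onwards, and $\lf$ forces it to be constant up to the current world. Thus (P7) says that the positions may break down only where the whole loop is constant.

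For a loop $\gamma$ of length $k$, define
\begin{align*}
\xi_k&:=s_k\wedge\neg m\wedge h_{\gamma(k)}\wedge\rt,\\
\xi_i&:=s_i\wedge\neg m\wedge h_{\gamma(i)}\wedge\Diamond\xi_{i+1}\qquad(0<i<k),\\
\xi_\gamma&:=s_0\wedge m\wedge\Diamond\xi_1 ,
\end{align*}
where the indices of $s$ are read modulo $4$. The rule associated with $\gamma$ is $\phi_H/\neg\xi_\gamma$.

\subsection{From contractions to unifiers}

\begin{proposition}\label{prop:up}
Let $L\in\mathcal S$. If $\gamma$ is null-homotopic, then $\phi_H/\neg\xi_\gamma$ is not admissible in $L$.
\end{proposition}
\begin{proof}
Take a contraction $f_0,\dots,f_T$ of $\gamma$ whose length $\ell>k$ is a multiple of $4$. A world has \emph{colour} $c\in\{0,\dots,\ell-1\}$ if $p_c$ is the only one of the letters $p_0,\dots,p_{\ell-1}$ true at it. It is \emph{correct} if it has a colour $c$, each of its $\rho$-successors has colour $c-1$, $c$ or $c+1$ modulo $\ell$, and both $c-1$ and $c+1$ occur among them. Let $\delta(x)\leq\infty$ be the $\rho$-distance from $x$ to the incorrect worlds, and put
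\[
t(x)=\min\bigl(T,\max(0,\delta(x)-\ell-1)\bigr).
\]
At an incorrect world, make $h_o$, $\lf$ and $\rt$ true, and all other variables false. At a correct world $x$ of colour $c$, let $\bar c\in\{0,\dots,\ell-1\}$ be the residue of $-c$, and stipulate that:
\begin{itemize}
\item the position of $x$ is $c$ modulo $4$, and $x$ is marked iff $c=0$;
\item the value of $x$ is $f_{t(x)}(c)$;
\item $\lf$ holds iff $\delta(x)\leq 2+\bar c$;
\item $\rt$ holds iff $\delta(x)\leq 2+c$, or both $c\geq k$ and $\delta(x)\geq T+2\ell+1-c$.
\end{itemize}
These conditions compare $\delta(x)$ with finitely many numbers. They are therefore expressible by formulas, which define a substitution $\sigma$. Lemma~\ref{lem:verifyP} in the appendix shows that $\sigma$ is an $L$-unifier of $\phi_H$.

Let $C$ be the cycle with vertices $0,\dots,\lambda\ell-1$. In the $L$-frame $\F(C)$, give the worlds over $j$ the colour $\lfloor j/\lambda\rfloor$. Every world is correct by Fact~\ref{fct:FQ}, so $\delta=\infty$ everywhere. The worlds of colour $c$ have value $f_T(c)$, and they satisfy $\rt$ iff $c\geq k$. Hence $\sigma\xi_\gamma$ holds at the worlds of colour $0$, and $\sigma\neg\xi_\gamma\notin L$.
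\end{proof}

\subsection{From unifiers to contractions}

The next lemma is the purpose of the triangles in the clock.

\begin{lemma}\label{lem:rigid}
Let $\F$ be a serial and symmetric frame, let $\alpha$ be a clock of length $D$, and let $\phi_H$ be true everywhere in a model on $\F\times\alpha$. Suppose that $t<D$ and that $(w,e_t)$ does not satisfy $\lf\wedge\rt$. Then $(w,e_t)$ and $(w,e_{t+1})$ have the same position, and one of them is marked iff the other is.
\end{lemma}
\begin{proof}
Since $w\,\rho\,w$, the worlds $(w,e_t)$, $(w,u_t)$ and $(w,e_{t+1})$ are $\rho$-successors of $(w,e_t)$. By (P7) all three satisfy $\mathit{good}$, so all three have positions. Let $i$ be the position of $(w,u_t)$. This world satisfies $\Diamond s_{i-1}\wedge\Diamond s_{i+1}$, and also $\Diamond s_i$ by reflexivity.

By (\ref{eq:dom}), both $(w,e_t)$ and $(w,e_{t+1})$ satisfy these three formulas as well. By (P3), the only position compatible with all three is $i$. The claim about marks follows from (P4) and the symmetry of $\rho$.
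\end{proof}

\begin{proposition}\label{prop:down}
Let $L\in\mathcal S$. If $\phi_H/\neg\xi_\gamma$ is not admissible in $L$, then $\gamma$ is null-homotopic.
\end{proposition}
\begin{proof}
We may assume that $\gamma(j)\neq o$ for some $j$, and then $0<j<k$. Let $\sigma$ be a unifier of $\phi_H$, and let $\sigma\xi_\gamma$ be true at a world $w_0$ of a model on an $L$-frame $\F$. We may assume that $\F$ is serial. This is automatic unless $L$ is KB, and in that case we delete the isolated worlds, of which $w_0$ is not one.

Apply Proposition~\ref{prop:deform} to obtain a model on $\F\times\alpha$ in which $\phi_H$ is true everywhere. Interpret each variable $p$ in $\F$ by $\sigma p$. Then $\phi_H$ is true everywhere in $\F$, and $w$ and $(w,e_0)$ agree on all variables of $\phi_H$. Moreover,
\begin{equation}\label{eq:end}
\text{all worlds of the form $(w,e_D)$ agree on all variables of $\phi_H$.}
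\end{equation}

\emph{Step 1: choosing a path.} The formula $\xi_\gamma$ provides a $\rho$-path $w_0,\dots,w_k$ in which $w_i$ has position $i$ and value $\gamma(i)$. Only $w_0$ is marked, and $w_k$ satisfies $\rt$.

Suppose that the path has been continued up to an unmarked world $w_i$ with $i\geq j$, keeping these properties of positions and marks. Then $\lf$ fails at $w_i$. Otherwise (P6) would pass it back to $w_j$, contradicting (P5). By (P7) and reflexivity, $w_i$ satisfies $\mathit{good}$, so it has a $\rho$-successor of position $i+1$. We use this to continue the path beyond $w_k$, and stop when a marked world is reached.

\emph{Step 2: the path is finite.} Suppose it is not. We show by induction on $t\leq D$ that, for every $i\geq j+t$, the world $(w_i,e_t)$ has position $i$, is unmarked, and falsifies $\lf$.

For $t=0$ this is Step 1. Assume it for $t<D$, and let $i\geq j+t+1$. By Lemma~\ref{lem:rigid}, $(w_i,e_{t+1})$ has position $i$ and is unmarked. Its $\rho$-successor $(w_{i-1},e_t)$ has position $i-1$, is unmarked, and falsifies $\lf$. By (P6), $(w_i,e_{t+1})$ falsifies $\lf$ too.

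For $t=D$ we obtain worlds with different positions, contradicting (\ref{eq:end}). Hence the path ends at a marked world $w_\ell$.

\emph{Step 3: contracting the loop.} Let $g_t(i)$ be the value of $(w_i,e_t)$, for $0\leq i\leq\ell$. By (P6), $\rt$ holds at $w_k,\dots,w_{\ell-1}$. By (P5), $g_0$ is therefore a padding of $\gamma$.

Some world $(w_i,e_t)$ with $t<D$ satisfies $\lf\wedge\rt$. Otherwise Lemma~\ref{lem:rigid} would give $(w_0,e_D)$ and $(w_1,e_D)$ the positions $0$ and $1$, contradicting (\ref{eq:end}). Let $t^*$ be the least such $t$.

By Lemma~\ref{lem:rigid}, for every $t\leq t^*$ the world $(w_i,e_t)$ has position $i$, and is marked exactly when $i\in\{0,\ell\}$. So $g_t(0)=g_t(\ell)=o$ by (P5). The worlds $(w_i,e_t)$ and $(w_{i'},e_{t'})$ are $\rho$-related whenever $|i-i'|\leq 1$ and $|t-t'|\leq 1$. Hence, by (P2), $g_0,\dots,g_{t^*}$ are loops and consecutive ones are contiguous.

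Finally, some $(w_i,e_{t^*})$ satisfies $\lf\wedge\rt$. By (P6), $\lf$ passes to all unmarked worlds $(w_{i'},e_{t^*})$ with $i'<i$, and $\rt$ passes to all those with $i'>i$. So $g_{t^*}$ is constant by (P5), and $\gamma$ is null-homotopic by Lemma~\ref{lem:loops}.
\end{proof}

\begin{theorem}\label{th:sym}
Admissibility is $\Pi^0_1$-complete in every $L\in\mathcal S$, and in particular in KTB and in S5$_n$ for $n\geq 2$. This holds already for the rules with one fixed premise.
\end{theorem}
\begin{proof}
Take $H$ as in Fact~\ref{fct:NB}. By Propositions~\ref{prop:up} and~\ref{prop:down}, the rule $\phi_H/\neg\xi_\gamma$ is admissible iff $\gamma$ is not null-homotopic.
\end{proof}

A set of unifiers of $\phi$ is \emph{complete} if every unifier is, on the variables of $\phi$ and up to equivalence in $L$, a substitution instance of one of its members.

\begin{corollary}
In every $L\in\mathcal S$, some formula without parameters has no finite complete set of unifiers.
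\end{corollary}
\begin{proof}
Suppose that $\sigma_1,\dots,\sigma_r$ form such a set for the premise $\phi_H$ above. Then $\phi_H/\neg\xi_\gamma$ is admissible iff $\sigma_i\neg\xi_\gamma\in L$ for all $i$, which is decidable.
\end{proof}

\section{Parameters and non-symmetric logics}

\subsection{Unification with parameters}\label{ssec:par}

We now use two parameters $\pa$ and $\pb$. The distances to $\pa$ and to $\pb$ will serve as the two coordinates of a contraction. Two further devices are needed: a way to certify that a formula holds somewhere nearby, and a way to detect failures of symmetry.

For a formula $\beta$, take fresh variables $z^\beta_i$ for $i\in\mathbb Z_{13}$, and write $\near(\beta)$ for their disjunction. Let $\mathit{Ptr}(\beta)$ say that at most one of them holds, and that
\[
z^\beta_i\to\beta\vee\Diamond_1 z^\beta_{i-1}\vee\dots\vee\Diamond_n z^\beta_{i-1}\qquad\text{for all } i .
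\]
Take two more variables $j_\pa$ and $j_\pb$, and put
\[
\epsilon:=(j_\pa\wedge\Diamond\Box\neg j_\pa)\vee(j_\pb\wedge\Diamond\Box\neg j_\pb).
\]
This formula is false everywhere when $\rho$ is symmetric.

Let $\gamma$ be a loop of length $k$. For $i<k$, let $\Delta_i$ say that the $\rho$-distance to $\pa$ is exactly $i$, and let $\Delta_k$ say that it is at least $k$. The formula $\chi_\gamma$ is the conjunction of the following, for all $\eta$ and all $i\leq k$:
\begin{center}
\begin{tabular}{ll}
(U1) & exactly one $h_\eta$ holds\\
(U2) & $h_\eta\to\near(\epsilon)\vee\Box\bigvee\{h_{\eta'}\mid\eta'\sim\eta\}$\\
(U3) & $\pa\vee\neg\near(\pa)\vee\neg\near(\pb)\to h_o$\\
(U4) & $\pb\wedge\Delta_i\to h_{\gamma(i)}$\\
(U5) & $\mathit{Ptr}(\pa)\wedge\mathit{Ptr}(\pb)\wedge\mathit{Ptr}(\epsilon)$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:chiup}
If $\gamma$ is null-homotopic, then $\chi_\gamma$ has a K$_n$-unifier fixing $\pa$ and $\pb$.
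\end{lemma}

The proof is in Section~\ref{app:chi}. We state the converse in a form which can be reused in the next subsection.

Fix one of the two constructions $\F$ and $\F^-$. A \emph{test graph} is a triple $(Q,A,B)$, where $Q$ is a finite graph with all degrees between $1$ and $8$, and $A$ and $B$ are sets of vertices. On the associated frame, $\pa$ holds at the worlds over $A$, and $\pb$ at the worlds over $B$. The \emph{$d$-unravelling} at a vertex $v$ is the tree of non-backtracking walks from $v$ of length at most $d+1$. It is again a test graph, with $A$ and $B$ pulled back along the map sending a walk to its endpoint. This map induces a bisimulation up to depth $d$ between the worlds over the root and the corresponding worlds over $v$.

\begin{definition}
A \emph{local solution} of $\chi_\gamma$ of radius $d$ assigns to each test graph a valuation of the variables on its frame, in such a way that:
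\begin{enumerate}
\item $\chi_\gamma$ is true everywhere;
\item for every vertex $v$, the worlds over $v$ agree on all variables with the corresponding worlds over the root of the $d$-unravelling at $v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:chidown}
If $\chi_\gamma$ has a local solution, then $\gamma$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $d$ be the radius of the solution. Suppose first that $Q$ is a tree and that $\beta\in\{\pa,\pb,\epsilon\}$ is false everywhere on its frame. We claim that $\near(\beta)$ is false everywhere too.

If not, $\mathit{Ptr}(\beta)$ yields an infinite sequence of steps along which the index of $z^\beta$ decreases by one modulo $13$. Since the frame is finite, there is a cycle of distinct worlds whose length is a positive multiple of $13$. But $Q$ is a tree, so every cycle of three or more distinct worlds lies over a single vertex. There are at most $12$ worlds over a vertex, which proves the claim.

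By locality, two things follow in every test graph. First, $\near(\epsilon)$ is false everywhere, since $\rho$ is symmetric in all the frames concerned. Second, $\near(\pa)$ is false over every vertex at distance more than $d+1$ from $A$, and likewise for $\pb$ and $B$.

Choose $N>\max(d+1,\lambda k)$. Let $Q$ be the grid $\{0,\dots,N\}^2$, with two distinct vertices adjacent when both coordinates differ by at most one. Let $A$ consist of the vertices $(0,t)$, and $B$ of the vertices $(i,0)$. Choose a world over each vertex $(i,t)$, and call its value $g_t(i)$.

By (U3), $g_t(0)=g_t(N)=o$ for all $t$, and $g_N$ is constant. By (U2), the $g_t$ are loops and consecutive ones are contiguous. By (U4),
\[
g_0(i)=\gamma\bigl(\min(k,\lceil i/\lambda\rceil)\bigr),
\]
so $g_0$ is $\gamma$ with some vertices repeated. Hence $\gamma$ is null-homotopic.
\end{proof}

\begin{theorem}\label{th:par}
Let $L$ be a normal logic contained in KTB, or a normal $n$-modal logic contained in S5$_n$, where $n\geq 2$. Then unifiability with two parameters in $L$ is $\Sigma^0_1$-hard.
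\end{theorem}
\begin{proof}
If $\gamma$ is null-homotopic, then $\chi_\gamma$ is unifiable in $L$ by Lemma~\ref{lem:chiup}. Conversely, the frames $\F(Q)$ validate $L$. So an $L$-unifier of modal depth at most $d$, with any letters other than $\pa$ and $\pb$ taken to be false, defines a local solution of radius $d$. Now apply Lemma~\ref{lem:chidown} and Fact~\ref{fct:NB}.
\end{proof}

\subsection{Eliminating the parameters}\label{ssec:nonsym}

Let $L\in\mathcal N$. If $n\geq 2$, we renumber the factors so that the second is not symmetric. In these logics new worlds can be attached to a model without disturbing it. We let the new worlds read their parameters off the old worlds they see.

Take fresh variables $q_0,\dots,q_3$. Let $\mu$ stand for $\Diamond_1$ if $n=1$, and for $\Diamond_1\Diamond_2$ otherwise. Let $\boxdot\psi$ say that $\psi$ holds at every world reachable in at most three steps, including the current one. Put
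\[
\theta:=\bigwedge_{i\neq j}(q_i\to\boxdot\neg q_j),\qquad U:=\mu q_0\wedge\mu q_1 .
\]
The translation $\psi^U$ commutes with the Boolean connectives and fixes the variables of $\chi_\gamma$. It is given otherwise by
\[
(\Diamond_i\psi)^U=\Diamond_i(U\wedge\psi^U),\qquad \pa^U=\mu q_2,\qquad \pb^U=\mu q_3 .
\]
Evaluating $\psi^U$ in an algebra and passing to the quotient by $U$ amounts to evaluating $\psi$ in that quotient. In particular, $U\to\psi^U$ belongs to K$_n$ whenever $\psi$ does. Consider the rule
\begin{equation}\label{eq:rule}
\theta\wedge(U\to\chi_\gamma^U)\ \big/\ \neg(\mu q_0\wedge\mu q_1\wedge\mu q_2\wedge\mu q_3).
\end{equation}

Let $M$ be a model on an $L$-frame, with chosen worlds $x_0,\dots,x_3$. If $n\geq 2$, assume that each $x_j$ is an $R_2$-successor of some world. For a test graph $(Q,A,B)$ and a vertex $v$, let $J(v)$ contain $0$ and $1$, contain $2$ iff $v\in A$, and contain $3$ iff $v\in B$.

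The model $M[Q,A,B]$ is defined as follows. Start from the disjoint union of $M$ with $\F(Q)$, using $\F^-(Q)$ instead if $n\geq 2$ and the second factor does not contain T. The added worlds are called \emph{new}, and all letters are false at them. Then add the following edges.
\begin{itemize}
\item If $n=1$, each vertex $v$ sees $x_j$ for all $j\in J(v)$.
\item If $n\geq 2$ and $j\in J(v)$, the spare world $(v,j)$ sees $\{x_j\}\cup R_2[x_j]$ along $R_2$. The remaining spare worlds see $\{x_0\}\cup R_2[x_0]$ along $R_2$.
\end{itemize}

\begin{lemma}\label{lem:attach}
The model $M[Q,A,B]$ is based on an $L$-frame and has $M$ as a generated submodel. Suppose that $\tau$ is an $L$-unifier of $\theta$, and that $x_j$ satisfies $\tau q_j$ in $M$ for each $j$. Then:
\begin{enumerate}
\item every new world satisfies $\tau U$, and no world of $M$ one step away from a new world does;
\item a new world over $v$ satisfies $\tau(\mu q_2)$ iff $v\in A$, and satisfies $\tau(\mu q_3)$ iff $v\in B$.
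\end{enumerate}
\end{lemma}

The proof is in Section~\ref{app:attach}.

\begin{theorem}\label{th:nonsym}
Admissibility is $\Pi^0_1$-complete in every $L\in\mathcal N$, and in particular in KD, in KT, and in KD45$_n$ and S4$_n$ for $n\geq 2$.
\end{theorem}
\begin{proof}
By Fact~\ref{fct:NB}, it suffices to show that (\ref{eq:rule}) is not admissible iff $\gamma$ is null-homotopic.

Suppose that $\gamma$ is null-homotopic. Let $\sigma$ be given by Lemma~\ref{lem:chiup}. We may assume that the formulas $\sigma p$ contain no letters besides $\pa$ and $\pb$. Put
\[
\tau q_i:=\boxdot\Bigl(p_i\wedge\bigwedge_{j\neq i}\neg p_j\Bigr),
\]
where $p_0,\dots,p_3$ are fresh letters. For each variable $p$ of $\chi_\gamma$, let $\tau p$ be the result of substituting $\tau q_i$ for $q_i$ in $(\sigma p)^U$.

Clearly $\tau\theta\in\mathrm K_n$. The formula $\tau(U\to\chi_\gamma^U)$ is an instance of $U\to(\sigma\chi_\gamma)^U$, so it belongs to K$_n$ as well. Let $M$ consist of four unconnected worlds $x_0,\dots,x_3$, reflexive for all relations, with only $p_j$ true at $x_j$. Take a test graph with a vertex in $A\cap B$. By Lemma~\ref{lem:attach}, the new worlds over that vertex refute the $\tau$-instance of the conclusion.

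Conversely, suppose that $\tau$ unifies the premise but not the conclusion. Take a countermodel $M$, on an $L$-frame, for the $\tau$-instance of the conclusion. It contains witnesses $x_j$ for the four formulas $\tau(\mu q_j)$, and these meet the assumptions of Lemma~\ref{lem:attach}.

For each test graph, interpret every variable $p$ of $\chi_\gamma$ on the new worlds of $M[Q,A,B]$ by $\tau p$. By Lemma~\ref{lem:attach}, the new worlds form a generated part of the restriction to $\tau U$, and the translated parameters have their intended values there. Hence $\chi_\gamma$ is true everywhere on the frame of the test graph.

Let $d$ bound the modal depths of the formulas $\tau p$. The bisimulation up to depth $d$ given by a $d$-unravelling preserves the sets $J(v)$, so it extends by the identity on $M$ to the two attached models. We have therefore defined a local solution, and $\gamma$ is null-homotopic by Lemma~\ref{lem:chidown}.
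\end{proof}

\begin{corollary}
No logic in $\mathcal S\cup\mathcal N$ has a recursively enumerable basis of admissible rules. Moreover, decidability of admissibility is not preserved by fusions.
\end{corollary}
\begin{proof}
The rules derivable from a recursively enumerable set of rules over a decidable logic form a recursively enumerable set, and no $\Pi^0_1$-complete set is recursively enumerable. For the second claim, admissibility is decidable in S5 \cite{Ryb} but not in S5$_2$.
\end{proof}

\section{An illustration}

Let $H$ be the square with consecutive vertices $o,1,2,3$, and let $\gamma=(o,1,2,3,o)$. We consider the rule $\phi_H/\neg\xi_\gamma$ for two agents in S5$_2$.

The rule is not derivable. Take the frame of a cycle with vertices $0,\dots,7$. Give the worlds over $c$ the position $c$ modulo $4$, and mark those over $0$. Let the values run through $\gamma$ and then remain at $o$. Make $\rt$ true over $4,\dots,7$, and $\lf$ false everywhere. Then $\phi_H$ is true everywhere, while $\xi_\gamma$ holds over $0$.

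Nevertheless the rule is admissible, because the square contains no triangle and $\gamma$ is not null-homotopic. So no choice of formulas for the variables can produce this pattern in one model while satisfying $\phi_H$ in all of them. Any such choice would also have to work in the update by a clock, and there it would contract $\gamma$.

Now add the diagonal joining $o$ and $2$. After padding to length $8$, the loop has the contraction
\[
f_0=(o,o,o,o,o),\quad f_1=(o,o,2,o,o),\quad f_2=(o,o,2,3,o),\quad f_3=(o,1,2,3,o).
\]
The unifier of Proposition~\ref{prop:up} displays $f_3$ at the worlds whose $\rho$-distance from any incorrect world is at least $12$. It displays $f_2$ at distance $11$, $f_1$ at distance $10$, and $f_0$ at smaller distances. The loop has thus been contracted before the positions break down, and the rule for the new graph is not admissible.

\section{Conclusion}

The algebraic form of product update provides a notion of homotopy for unifiers. With it we have shown that admissibility is undecidable in the usual multi-agent logics of knowledge and belief, and in the logics of the modal cube without axioms 4 and 5.

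Among the fusions of logics of the cube, our results on admissibility without parameters omit those in which every factor is symmetric and some factor is KB or KB5. In these fusions variable-free formulas can distinguish worlds at the far end of a clock, so that (\ref{eq:end}) may fail. Theorem~\ref{th:par} does apply to them.

Two further questions arise. The rules of Theorem~\ref{th:sym} use a fixed but large number of variables, and we do not know the least number which suffices. Also, the rules $\phi_H/\neg\xi_\gamma$ detect only fundamental groups. It would be interesting to know how much of the higher homotopy of $H$ is reflected in the unifiers of $\phi_H$.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:loops}}\label{app:loops}

If $f$ and $f'$ are contiguous, then each set $\{f(i),f(i+1),f'(i),f'(i+1)\}$ is a clique. Linear interpolation is then a homotopy fixing the endpoints.

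For the second claim we use the edge-path description of the fundamental group \cite[Chapter 3]{Spa}. A null-homotopic loop can be turned into a constant one by finitely many moves. Each move deletes or inserts the middle vertex of a segment $(x,y,z)$ whose vertices, not necessarily distinct, form a clique. Let $\ell$ be at least the length of every loop in such a sequence, and pad all of them to length $\ell$.

Replacing $(x,y,z)$ by $(x,x,z)$ produces a contiguous loop. So does replacing $(x,x,z)$ by $(x,z,z)$. Repeating the latter replacement carries the repetition into the padding. Thus each deletion is simulated by a chain of contiguous loops, and each insertion by the reverse chain. Reading the whole sequence backwards gives a contraction. \qed

\subsection{The unifier of $\phi_H$}

\begin{lemma}\label{lem:verifyP}
The valuation defined in the proof of Proposition~\ref{prop:up} makes $\phi_H$ true everywhere in any model in which $\rho$ is symmetric.
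\end{lemma}
\begin{proof}
Let $x\,\rho\,y$. By symmetry, $\delta(x)\leq\delta(y)+1$ and $\delta(y)\leq\delta(x)+1$. Hence $|t(x)-t(y)|\leq 1$. Clause (P1) is clear.

(P2) If $x$ or $y$ is incorrect, then $\delta\leq 1$ at both, and both have value $o$. Otherwise their colours differ by at most one modulo $\ell$. Their values are then related by $\sim$, because consecutive loops are contiguous and $f_t(0)=f_t(\ell)$ for all $t$.

(P3), (P4) Only correct worlds have positions. If $x$ and $y$ are correct, their colours differ by at most one modulo $\ell$, and $4$ divides $\ell$. So their positions differ by at most one modulo $4$, and equal positions mean equal colours.

(P5) Incorrect worlds and marked worlds have value $o$. Let $x$ be correct, of colour $c$. If $\delta(x)\leq 2+c$ or $\delta(x)\leq 2+\bar c$, then $\delta(x)\leq\ell+1$. So $t(x)=0$ and the value is $o$. If $c\geq k$ and $\delta(x)\geq T+2\ell+1-c$, then $t(x)=T$, and the value is $f_T(c)=o$.

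(P6) Let $x$ have colour $c$ and position $i$. If $y$ is unmarked and has position $i+1$, then its colour is $c+1<\ell$. Each of the two conditions for $\rt$ passes from $x$ to $y$ by the inequalities for $\delta$. If $y$ is unmarked and has position $i-1$, then its colour $c'$ satisfies $\bar{c'}=\bar c+1$. The condition for $\lf$ passes to $y$ in the same way.

(P7) If $\delta(x)\leq 2$, then $\lf\wedge\rt$ holds at $x$. Otherwise $\delta(y)\geq 2$, so $y$ and all its $\rho$-successors are correct. Hence $y$ satisfies $\mathit{good}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:chiup}}\label{app:chi}

Take a contraction $f_0,\dots,f_T$ of $\gamma$, of length $\ell\geq k$, and work in an arbitrary model. Let $d_\pa(x)$ be the minimum of $\ell$ and the $\rho$-distance from $x$ to $\pa$. Let $d_\pb(x)$ be the minimum of $T$ and the $\rho$-distance from $x$ to $\pb$. Put $N=8(\ell+T)$, and define the variables as follows.
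\begin{itemize}
\item The value of $x$ is $f_{T-d_\pb(x)}(d_\pa(x))$.
\item $j_\pa$ holds at $x$ iff $d_\pa(y)\geq d_\pa(x)+2$ for some $\rho$-successor $y$ of $x$, and likewise for $j_\pb$. This determines the extension of $\epsilon$.
\item $z^\beta_i$ holds at $x$ iff the distance in steps from $x$ to $\beta$ is at most $N$ and congruent to $i$ modulo $13$.
\end{itemize}
All these conditions are expressed by formulas in $\pa$ and $\pb$. Clauses (U1), (U4) and (U5) are immediate.

For (U3), recall that a move along $\rho$ takes at most four steps. So $\neg\near(\pa)$ implies $d_\pa=\ell$, and $\neg\near(\pb)$ implies $d_\pb=T$. Also, $\pa$ implies $d_\pa=0$. In each of these cases the value is $o$.

For (U2), note that $x\,\rho\,y$ always implies $d_\pa(x)\leq d_\pa(y)+1$, and likewise for $d_\pb$. Suppose that $j_\pa$ and $j_\pb$ both fail at $x$. Then both functions change by at most one from $x$ to any $\rho$-successor, and the values are related by contiguity.

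Suppose instead that $j_\pa$ holds at $x$, with witness $y$. If no $\rho$-successor of $y$ satisfies $j_\pa$, then $\epsilon$ holds at $x$. Otherwise some $\rho$-successor $x'$ of $y$ satisfies $j_\pa$, and
\[
d_\pa(x')\geq d_\pa(y)-1>d_\pa(x).
\]
We repeat the argument with $x'$. Since $d_\pa\leq\ell$, we reach a world satisfying $\epsilon$ after at most $\ell$ rounds, each of at most eight steps. Hence $\near(\epsilon)$ holds at $x$. The case of $j_\pb$ is the same, with $T$ in place of $\ell$. \qed

\subsection{Proof of Lemma~\ref{lem:attach}}\label{app:attach}

No added edge leaves a world of $M$, so $M$ is a generated submodel. If $n=1$, the new worlds are reflexive, and the frame is an $L$-frame.

If $n\geq 2$, each relation other than $R_2$ is extended by a separate equivalence relation. The same holds for $R_2$ on the new worlds which are not spare. So only the spare worlds need checking. Each has an $R_2$-successor, and is reflexive if the second factor contains T. If $R_2$ is transitive in $M$, then $\{x_j\}\cup R_2[x_j]$ is closed under $R_2$, so transitivity is preserved.

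If the second factor contains axiom 5, then it does not contain T, since it is not symmetric. The spare worlds therefore have no loops. As $x_j$ is an $R_2$-successor of some world, any two members of $\{x_j\}\cup R_2[x_j]$ are $R_2$-related. Hence $R_2$ remains Euclidean.

It follows that $\tau\theta$ is true everywhere. Say that a world has \emph{kind} $j$ if it satisfies $\tau q_j$. A new world over $v$ reaches $x_j$ along the relation of $\mu$ for each $j\in J(v)$. Since $0,1\in J(v)$, it satisfies $\tau U$. It has no kind, because it reaches worlds of two different kinds within two steps.

Let $y$ be a world of $M$ one step away from a new world over $v$. Then $y$ is at most one step away from some $x_j$ with $j\in J(v)$. If $y$ satisfied $\tau U$, then $x_j$ would reach worlds of kinds $0$ and $1$ within three steps, contradicting $\tau\theta$. This proves item 1.

By $\tau\theta$, such a world $y$ can have no kind other than $j$. Every world reached along the relation of $\mu$ from a new world over $v$ is either new or such a world $y$. So the kinds reached are exactly those in $J(v)$, which proves item 2. \qed

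\end{document}
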